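\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\def\ex{{\rm ex}}

\title{Extremal numbers for wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_\ell$ be the wheel whose rim has length $\ell$. We determine
$\ex(n,W_\ell)$ for every $n$, provided that $\ell$ exceeds an absolute
constant. For large $\ell$ this solves two problems raised by DeBiasio and
Wimbish. For odd $\ell$ we also find all extremal graphs.

It follows that the threshold $n_0(W_{2k+1})$ in the critical edge theorem of
Simonovits is $(\frac32+\sqrt3)k+O(1)$. The best earlier bound for the range
in which the Tur\'an graph is extremal was $n\ge 6k-4$.
\end{abstract}

\section{Introduction, exact Tur\'an numbers of wheels}

A graph is $F$-\emph{free} if none of its subgraphs is isomorphic to $F$, and
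$\ex(n,F)$ is the largest size of an $F$-free graph of order $n$. We write
$T_{n,p}$ for the balanced complete $p$-partite graph. The \emph{wheel}
$W_\ell$ consists of a cycle $C_\ell$ and a further vertex, the \emph{hub},
joined to the whole cycle. So a graph is $W_\ell$-free exactly when no
neighbourhood contains $C_\ell$.

Most exact Tur\'an numbers are known only for large $n$. A typical example is
the theorem of Simonovits~\cite{Sim}: if $\chi(F)=p+1\ge3$ and the deletion of
some edge lowers $\chi(F)$, then $T_{n,p}$ is the unique extremal graph for all
$n\ge n_0(F)$. Results for all $n$ include those of Woodall~\cite{Wo} and
Kopylov~\cite{Ko} on graphs without long cycles. F\"uredi and
Gunderson~\cite{FG} described the extremal $C_{2k+1}$-free graphs of every
order and showed that $n_0(C_{2k+1})=4k$ for $k\ge2$.

The theorem of Simonovits applies to $W_{2k+1}$, and Dzido~\cite{Dz} proved
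that $\ex(n,W_{2k+1})=\lfloor n^2/3\rfloor$ for $n\ge6k-4$. The wheel $W_{2k}$
has no critical edge. Dzido and Jastrz\k{e}bski~\cite{DJ} treated $W_4$ and
$W_6$, and Yuan~\cite{Yu} proved that for fixed $k\ge3$ and large $n$
\begin{equation}\label{eq:yuan}
 \ex(n,W_{2k})=\max_b\Big\{b(n-b)+\Big\lfloor\frac{(k-1)b}2\Big\rfloor\Big\}+1.
\end{equation}
DeBiasio and Wimbish~\cite{DW} recently asked for $\ex(n,W_{2k+1})$ below
Dzido's range, and for $\ex(n,W_{2k})$ when $k$ is linear in $n$. We answer
both questions for large $k$. The proof uses the regularity lemma, and it says
nothing about small wheels.

F\"uredi and Gunderson use weak pancyclicity to turn the absence of one cycle
length into a bound on the circumference, and then study the blocks one by one.
We carry out this plan inside the neighbourhoods. Counting edges from a vertex
of maximum degree goes back to Erd\H os~\cite{Er}. When the neighbourhood of
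that vertex falls apart we move to one of its neighbours; a step of this kind
appears in~\cite{DW}, where connected matchings are also applied to wheels.

\section{The result, the extremal graphs without $W_\ell$}

Throughout, $k=\lfloor\ell/2\rfloor\ge3$ and $h=\lfloor(\ell-1)/2\rfloor$.
For $n\le\ell$ the complete graph is $W_\ell$-free, so let $n\ge\ell$. A graph
on $b$ vertices is \emph{nearly $d$-regular} if it has maximum degree at most
$d$ and $\lfloor db/2\rfloor$ edges. Such graphs exist whenever $b>d$.

There are three competing constructions. A nearly $(\ell-1)$-regular graph has
no possible hub. For odd $\ell$ the graph $T_{n,3}$, with
$\lfloor n^2/3\rfloor$ edges, is $W_\ell$-free because its neighbourhoods are
bipartite.

The third construction is essentially Yuan's; see also~\cite{LS}. Let $J(n,b)$
denote any graph obtained by joining a nearly $h$-regular graph on a set $X$ of
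$b$ vertices completely to a set $Z$ of $n-b$ vertices, subject to the
following rules.
\begin{itemize}
\item If $\ell$ is odd, then $k+1\le b\le2k$ and $Z$ is independent.
\item If $\ell$ is even, then $k\le b\le n-2$. For $b=2k-1$ the set $Z$ is
independent. For all other $b$ it spans one edge, and the components on $X$
have at most $2k-2$ vertices.
\end{itemize}
To obtain such components for $b\ge2k$, use copies of $K_k$ and one further
part of order between $k$ and $2k-2$, or two further parts of orders $k+1$ and
$2k-2$. A cycle in the neighbourhood of a vertex of $X$ has length at most
$2h+e(Z)<\ell$. A cycle in the neighbourhood of a vertex of $Z$ is also shorter
than $\ell$. So $J(n,b)$ is $W_\ell$-free. Its size is
\[
 g(n,b)=b(n-b)+\lfloor hb/2\rfloor+
 \begin{cases}1&\text{if $\ell$ is even and $b\ne2k-1$,}\\
 0&\text{otherwise.}\end{cases}
\]
Let $g(n)$ be the maximum of $g(n,b)$ over the permitted values of $b$. If
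$\ell$ is even or $n\le3.4k$, then the best $b$ is $n/2+k/4+O(1)$ and
$g(n)=(n+h/2)^2/4+O(1)$.

\begin{theorem}\label{th:main}
There is an $\ell_0$ such that for all $n\ge\ell\ge\ell_0$,
\[
\ex(n,W_\ell)=\begin{cases}
 \max\{\lfloor(\ell-1)n/2\rfloor,\ g(n)\}&\text{ for }\ell=2k,\\
 \max\{kn,\ g(n),\ \lfloor n^2/3\rfloor\}&\text{ for }\ell=2k+1.
\end{cases}
\]
Moreover, for $\ell=2k+1$ every extremal graph is $2k$-regular, or a graph
$J(n,b)$, or $T_{n,3}$.
\end{theorem}

Put $\nu_1=\frac32+\sqrt2=2.914\ldots$ and $\nu_2=\frac32+\sqrt3=3.232\ldots$.
The first term is the largest up to $n=\nu_1k+O(1)$, and then $g(n)$ takes
over. For odd $\ell$ the last term takes over at $n=\nu_2k+O(1)$, which gives
the value of $n_0(W_{2k+1})$. For even $\ell$, formula~\eqref{eq:yuan} holds
from $n=\nu_1k+O(1)$ on, with one exception: it is too large by $1$ when $k$ is
odd and $n=(7k-3)/2$. This is the only case in which $b=2k-1$ is the unique
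maximizer in~\eqref{eq:yuan}.

\section{A lemma on dense graphs without $C_\ell$}

\begin{lemma}\label{le:str}
Let $\varepsilon>0$, let $n$ be large and let $\varepsilon n\le\ell\le n$.
Suppose that $H$ is a $C_\ell$-free graph on at most $n$ vertices. Then one can
delete at most $\varepsilon n$ vertices, and at most $\varepsilon n$ edges at
each remaining vertex, so that every component $Q$ of the resulting graph has
one of the following properties.

{\rm(i)} $Q$ has a partition $I\cup M\cup S$ such that all neighbours of
vertices of $I$ lie in $S$, and $2|S|+|M|\le\ell+\varepsilon n$.

{\rm(ii)} $\ell$ is odd and $Q$ is bipartite.
\end{lemma}

We use the degree form of the regularity lemma~\cite{KS} and {\L}uczak's
connected matching lemma~\cite{Lu,FL}. Choose $\varepsilon'\ll d\ll\varepsilon$
and let $|H|\ge\varepsilon n$. After deleting at most $\varepsilon'n$ vertices,
and at most $(d+\varepsilon')n$ edges at each vertex, $H$ splits into $t$
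independent clusters of equal size. Here $t$ is bounded but as large as we
wish, and every pair of clusters is either empty or $\varepsilon'$-regular of
density at least $d$. The nonempty pairs form the reduced graph. Suppose that
one of its components has a matching whose clusters contain $p$ vertices. Then
$H$ has cycles of all even lengths between $\varepsilon n$ and
$p-\varepsilon n/2$, and also of all odd lengths in this range if the component
is not bipartite.

\medskip\noindent{\bf Proof} of Lemma~\ref{le:str}:\enskip
We may assume that $|H|\ge\varepsilon n$. Take a component of the reduced
graph, non-bipartite if $\ell$ is odd. The clusters of a maximum matching in it
contain fewer than $\ell+\varepsilon n/2$ vertices. By the Tutte--Berge formula
this matching has $|S|+\sum_i\lfloor|D_i|/2\rfloor$ edges, where $S$ is a set
of clusters and the $D_i$ are the components left by its removal. Put into $I$
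the $D_i$ with at most $\sqrt t$ clusters, and delete the edges inside them.
Each vertex loses at most $n/\sqrt t$ further edges. At most $\sqrt t$ of the
$D_i$ remain, and we put them into $M$. Counted in vertices,
$2|S|+|M|\le\ell+\varepsilon n/2+n/\sqrt t$. Both (i) and (ii) pass to
subgraphs. \qed

\medskip
Four more classical results will be needed.
\begin{itemize}
\item Brandt~\cite{Br}: a non-bipartite graph with $N$ vertices and more than
$(N-1)^2/4+1$ edges has cycles of all lengths from $3$ up to its circumference.
\item Erd\H os and Gallai~\cite{EG}: a graph of average degree $d$ has a path
of length at least $d$, and for $d\ge2$ a cycle of length at least $d$.
\item Bondy and Simonovits~\cite{BS}: $\ex(n,C_{2k})\le100k\,n^{1+1/k}$.
\item Chv\'atal~\cite{Ch}: a non-Hamiltonian graph on $N\ge3$ vertices has $j$
vertices of degree at most $j$, for some $1\le j<N/2$.
\end{itemize}

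\section{A lemma on nearly split graphs without $W_\ell$}

From now on we consider sequences of graphs $G$ with $\ell\to\infty$, and
$n=|G|$. Call the sequence \emph{nearly split} if $n/k$ tends to a finite limit
$\nu\ge\nu_1$ and there are partitions $V(G)=X_0\cup Z_0$ with the following
properties: $|Z_0|=n/2-k/4+o(k)$; $e(Z_0)=o(k^2)$; all but $o(k^2)$ pairs
between $X_0$ and $Z_0$ are edges; and all but $o(k)$ vertices of $X_0$ have
$k+o(k)$ neighbours in $X_0$.

\begin{lemma}\label{le:exact}
Suppose that the graphs $G$ are $W_\ell$-free and that one of the following
holds.

{\rm(a)} The sequence is nearly split, and $\nu\le\nu_2$ if $\ell$ is odd.

{\rm(b)} $\ell$ is even, $n/k\to\infty$ and $\delta(G)\ge n/2$.

\noindent Then eventually $e(G)\le g(n)$. For odd $\ell$ equality holds only if
$G$ is a graph $J(n,b)$.
\end{lemma}

\noindent{\bf Proof}:\enskip
\emph{Step 1. The partition.} We find disjoint sets $X,Z$, a set of
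\emph{typical} vertices of $X$, and an integer $\Lambda\le k/100$ tending to
infinity, with the properties below. Here $b=|X|$. For $u\in X$ we write
$d_X(u)$ for the number of its neighbours in $X$, and $r(u)$ for the number of
its non-neighbours in $Z$.
\begin{itemize}
\item[(P1)] $b\ge n/2-o(n)$, and the vertices outside $X\cup Z$ have degree
less than $b$.
\item[(P2)] Every vertex of $Z$ has $o(n)$ neighbours in $Z$ and $o(n)$
non-neighbours in $X$. All but $o(n)$ vertices of $X$ are typical, and typical
vertices have $r(u)=o(n)$.
\item[(P3)] $e(Z)\le\Lambda b/10$.
\end{itemize}

In case (a) choose $\eta\to0$, $\eta\ge k^{-1/10}$, so that $e(Z_0)$ and the
number of missing pairs between $X_0$ and $Z_0$ are at most $\eta^4k^2$. Let
$X$ be the set of vertices with at least $2\eta k$ neighbours in $Z_0$. It
differs from $X_0$ in $O(\eta^3k)$ vertices, so a vertex outside $X$ has at
most $3\eta k$ neighbours outside $X$. Let $Z$ consist of the vertices outside
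$X$ with at most $4\eta k$ non-neighbours in $X$. Only $O(\eta^3k)$ vertices
are left out, and their degrees are less than $b$. Call $u\in X$ typical if
$r(u)\le\eta k$. There are $O(\eta^3k)$ atypical vertices, and each has at
least $3\eta k/2$ neighbours in $Z$. Since $e(Z)=O(\eta^4k^2)$, we can take
$\Lambda=\lfloor\eta k/10\rfloor$. Note that $|Z|>1.207k$ and
$b=|Z|+k/2+o(k)$.

In case (b) every neighbourhood spans $o(n^2)$ edges, by the theorem of Bondy
and Simonovits. Let $x$ have maximum degree, $X_0=N(x)$ and
$Z_0=V(G)\setminus X_0$. Then
\[
 n^2/4\le e(G)\le|X_0||Z_0|-e(Z_0)+e(X_0).
\]
So both sets have $n/2+o(n)$ vertices and span $o(n^2)$ edges, and all but
$o(n^2)$ pairs between them are edges. Every vertex has $o(n)$ neighbours in
one of the two sets, since its neighbourhood is sparse. Move it to that set.
As $\delta(G)\ge n/2$, we obtain a partition $X\cup Z$ in which every vertex
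has $o(n)$ neighbours on its own side and $o(n)$ non-neighbours on the other.
All vertices of $X$ are declared typical, and $\Lambda=\lfloor k/100\rfloor$.

In this case $G[X]$ and $G[Z]$ have maximum degree at most $k-1=h$. Indeed, $k$
neighbours of a vertex on its own side could be joined cyclically through its
neighbours on the other side. Suppose that both sides span more than $kn/5000$
edges. Take $u\in X$ and $4000$ of its neighbours in $X$. The common
neighbourhood in $Z$ of these $4001$ vertices has average degree at least
$k/1500$, even after any $2k$ vertices are deleted. Hence it contains $4000$
disjoint paths with $2k-4000$ vertices in total, and $u$ is the hub of a
$W_{2k}$. So we may name the sides so that $e(Z)\le kn/5000$, which gives (P3).

\smallskip
\emph{Step 2. Building a rim.} Call $z\in Z$ \emph{good} for $u\in X$ if it is
adjacent to $u$ and to all but at most $k/10$ of the neighbours of $u$ in $X$.
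Each $z$ is good for all but $o(n)$ vertices $u$. In case (a) this is immediate
from (P2). In case (b) it follows from (P2) by double counting, because $G[X]$
has maximum degree less than $k$.

Let $u\in X$ and $Y\subseteq N(u)\cap X$, $|Y|\ge0.9k$. Assume that either $u$
or every vertex of $Y$ is typical, and that $u$ has at least
$\ell-|Y|+\Omega(n)$ neighbours in $Z$. We claim that neither of the following
exists:
\begin{itemize}
\item[(F1)] a path of length $2|Y|-\ell\ge0$ on typical vertices of $Y$;
\item[(F2)] a linear forest in $G[Z]$ with $\ell-2|Y|$ edges, where
$0\le\ell-2|Y|\le\Lambda$, whose vertices are good for $u$.
\end{itemize}
Given (F2), extend each of its paths at both ends by unused typical vertices of
$Y$. In either case, extend every atypical $w\in Y$ to a path $yzwz'y'$, with
unused vertices $z,z'\in N(u)\cap Z$ and unused typical $y,y'\in Y$. This is
needed only in case (a) with $u$ typical. It is then possible because $w$ has
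at least $\eta k/2$ neighbours in $N(u)\cap Z$, the forest has at most
$\eta k/5$ vertices, and only $O(\eta^3k)$ vertices are atypical. Regard the
unused vertices of $Y$ as trivial paths. All our paths now have typical ends.
Join them cyclically through distinct common neighbours in $N(u)\cap Z$. The
result is a cycle of length $\ell$ in $N(u)$, a contradiction.

\smallskip
\emph{Step 3. Degrees in $X$.} We show that every $u\in X$ satisfies
\begin{equation}\label{eq:dx}
 d_X(u)-2r(u)\le h,\qquad\text{and}\qquad
 d_X(u)-2r(u)\le h-2\ \text{ if }r(u)>0.
\end{equation}
In case (b) this is already known, so consider case (a). Every set $Y$ of $h+1$
vertices of $X$ contains a path as in (F1). For even $\ell$ this is a single
vertex. For odd $\ell$ it is an edge, which exists because $b<1.9k$ and all but
$o(k)$ vertices of $X$ have $k+o(k)$ neighbours in $X$. So $d_X(u)\le h$ for
typical $u$, by Step~2.

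Let $u$ be atypical and suppose that $d_X(u)\ge h+2r(u)-1$. Then $u$ has $h+1$
typical neighbours, so Step~2 gives $r(u)>|Z|-1.1k$. Consequently
$d_X(u)>1.21k$ and $b-d_X(u)<0.495k$. From $d_X(u)\le b$ we also get
$|Z|-r(u)\ge|Z|/2+k/4-o(k)>0.85k$. All but $o(k)$ vertices of $N(u)\cap X$ have
more than $k/2$ neighbours in this set. So its typical vertices contain a path
whose length is $0.4k+O(1)$ and has the parity of $\ell$. This is (F1) for a
set $Y$ of $1.2k+O(1)$ typical neighbours of $u$, and $\ell-|Y|=0.8k+O(1)$.
This contradicts Step~2 and proves~\eqref{eq:dx}.

\smallskip
\emph{Step 4. Counting.} By (P1),
\begin{equation}\label{eq:count}
 e(G)\le b(n-b)+e(Z)+\frac12\sum_{u\in X}\big(d_X(u)-2r(u)\big),
\end{equation}
and the inequality is strict unless $X\cup Z=V(G)$.

Suppose that $e(Z)\ge1$ if $\ell$ is odd, or $e(Z)\ge2$ if $\ell$ is even. Let
$F$ be a linear forest in $G[Z]$ whose number of edges $\lambda$ is as large as
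possible subject to $\lambda\le\Lambda$. If $\lambda<\Lambda$, then every edge
of $G[Z]$ meets one of the at most $2\lambda$ vertices of $F$. So
$e(Z)\le\lambda b/10$ in any case, by (P2) and (P3). All but $o(n)$ vertices
$u\in X$ are typical and such that $\lambda'\ge0.9\lambda$ edges of $F$ have
both ends good for $u$. For these vertices (F2) gives
\[
 d_X(u)\le\lfloor(\ell-1-\lambda')/2\rfloor\le h-\lambda/4,
\]
where we used that $\lambda\ge2$ if $\ell$ is even. Now \eqref{eq:dx}
and~\eqref{eq:count} yield
$e(G)\le b(n-b)+hb/2-(\frac1{40}-o(1))\lambda b<g(n,b)$.

So we may assume that $e(Z)=0$ if $\ell$ is odd, and $e(Z)\le1$ if $\ell$ is
even. Then $e(G)\le b(n-b)+\lfloor hb/2\rfloor+e(Z)$. By~\eqref{eq:dx},
equality requires that $X\cup Z=V(G)$, that $X$ is completely joined to $Z$,
and that $G[X]$ is nearly $h$-regular. It remains to exclude equality when
$\ell=2k$, $b=2k-1$ and $Z$ spans an edge $zz'$. In this case $G[X\cup\{z'\}]$
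has $2k$ vertices. All of them have degree at least $k$, except possibly one of
degree $k-1$. By Chv\'atal's theorem this graph is Hamiltonian, so $z$ is the
hub of a $W_\ell$, a contradiction. \qed

\section{The proof of Theorem~\ref{th:main}}

Let $f(n)$ be the claimed value. Section~2 shows that $\ex(n,W_\ell)\ge f(n)$.
Suppose that the theorem fails for arbitrarily large $\ell$, and for each such
$\ell$ take a counterexample $G$ of least order $n$. Thus $G$ is $W_\ell$-free
and $e(G)\ge f(n)$; and either $e(G)>f(n)$, or $\ell$ is odd and $G$ is not one
of the listed graphs. Clearly $n>\ell$ and $\Delta(G)\ge\ell$. Passing to a
subsequence, assume that $\ell$ has fixed parity and $n/k\to\nu\in[2,\infty]$.

By minimality $\delta(G)\ge f(n)-f(n-1)$. Looking at the term which attains the
maximum in $f(n-1)$, we obtain
\begin{equation}\label{eq:delta}
 \delta(G)\ge\begin{cases}
 k-1&\text{always,}\\
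 n/2+k/4-O(1)&\text{if }\nu>\nu_1,\\
 2n/3-1&\text{if $\nu>\nu_2$ and $\ell$ is odd.}\end{cases}
\end{equation}

Let $x$ be a vertex of maximum degree $N$. Then $e(G)\le N(n-N)+e(N(x))$.
Suppose that $\ell$ is odd. If $G[N(x)]$ is bipartite, this bound is at most
$e(T_{n,3})$, with equality throughout only for $G=T_{n,3}$. So $G[N(x)]$ is
not bipartite. It has at least $\lfloor n^2/3\rfloor-N(n-N)\ge N^2/4-1$ edges,
and Brandt's theorem shows that its circumference is at most $2k$. The theorem
of Erd\H os and Gallai now gives $N=O(k)$, so $\nu<\infty$. If $\ell$ is even
and $\nu=\infty$, then Lemma~\ref{le:exact}(b) gives a contradiction. Hence
$\nu<\infty$ in all cases. By Lemma~\ref{le:exact}(a), it suffices to show that
the sequence is nearly split, with $\nu\le\nu_2$ if $\ell$ is odd.

\medskip\noindent\emph{Conventions.}
We now divide sizes and degrees by $k$, and edge numbers and degree sums by
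$k^2$. We pass to subsequences so that all named quantities converge, and the
letters denote their limits. \emph{Almost all} means all but $o(k)$. In this
notation
\[
 2e(G)\ge\max\{2\nu,T\},\qquad\text{where }T=(\nu+\tfrac12)^2/2,
\]
and $2e(G)\ge2\nu^2/3$ if $\ell$ is odd.

For a vertex $u$ let $H_u$ be the graph which Lemma~\ref{le:str} produces from
$G[N(u)]$, with $\varepsilon\to0$ slowly. For $u=x$ and odd $\ell$ we apply the
lemma with the even length $\ell+1$. Every vertex $w$ of $H_u$ satisfies
\begin{equation}\label{eq:deg}
 d(w)\le\nu-d(u)+d_{H_u}(w).
\end{equation}
A component $Q$ of $H_u$ is \emph{small} if $|Q|\le2$, and \emph{large}
otherwise. It is \emph{wide} if $\ell$ is odd and $Q$ is bipartite with both
classes of size more than $1$. The graph $H_x$ has no wide component. A
component which is not wide has a partition $I\cup M\cup S$ as in
Lemma~\ref{le:str}(i), where for small $Q$ we take $M=Q$. With $s=|S|$ we have
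$s\le1$ and $|M\cup S|\le2-s$. Degrees in $H_u$ are at most $s$ on $I$ and at
most $2$ on $M$. If $Q$ is large, then $|I|\ge|Q|-2+s>s$.

Put $m=\nu-2$, so that $T-2\nu=(m^2+m-\frac74)/2$. We shall twice use that if
$0<\xi\le m\le\frac52$, $z=m-\xi$ and $\xi\le\beta\le1+\xi/2$, then
\begin{equation}\label{eq:num}
 z\xi-\beta(2-z-\beta)<\max\{0,\,T-2\nu\}.
\end{equation}
The left side is convex in $\beta$, so we check the two ends. At $\beta=\xi$ it
is $\xi(2m-2-\xi)$. This is negative for $m\le1$, and at most $(m-1)^2<T-2\nu$
otherwise. At $\beta=1+\xi/2$ it is $m-1+(\frac32m-1)\xi-\frac54\xi^2$. This is
negative for $m\le\frac23$. Otherwise it is at most $m-1+(\frac32m-1)^2/5$,
which falls short of $T-2\nu$ by $(m^2+2m-\frac32)/20>0$.

\subsection*{The case $\nu\le\nu_1$}

Here $m\le\sqrt2-\frac12<0.92$. Call a vertex \emph{high} if it has more than
$2k$ neighbours. Every other vertex $w$ divides the amount $2k-d(w)$ equally
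among its high neighbours, if it has any. Let $\phi(u)$ be the total received
by $u$. Before rescaling,
\begin{equation}\label{eq:dis}
 \sum_{u\ \rm high}\big(\phi(u)-(d(u)-2k)\big)\le2kn-2e(G)\le n+1.
\end{equation}

\begin{claim}\label{cl:1}
If $d(u)=2+\xi$ with $\xi>0$, then $\phi(u)\ge\xi$. Equality implies that
$\nu=\nu_1$, $\xi=(\sqrt2-1)/2$, and $H_u$ has an independent set of size
$1+\xi$.
\end{claim}

\noindent{\bf Proof}:\enskip
Let $z=\nu-d(u)=m-\xi$. Consider a component of $H_u$ of size at most
$\beta\le1+\xi/2$. By~\eqref{eq:deg} its vertices have degree at most
$z+\beta<2$. So none of them is high, and each has at most $z$ high neighbours.
Each therefore gives $u$ at least $(2-z-\beta)/z$, which is read as $\infty$ if
$z=0$.

Let $Q$ be a largest component. If $Q$ is small, put
$\beta=\min\{2+\xi-|Q|,\,1+\xi/2\}\ge\xi$. The components of size at most
$\beta$ have total size at least $\beta$. Hence
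$\phi(u)\ge\beta(2-z-\beta)/z>\xi$ by~\eqref{eq:num}.

If $Q$ is wide, its vertices have degree at most $\nu-1$, so they are not high.
The vertices of its larger class have degree at most $z+1+\xi/2$, and at most
$z$ high neighbours. So $\phi(u)\ge(1-z-\xi/2)/z$. This exceeds $\xi$, because
$1-z-\xi/2-z\xi=\xi^2-(m-\frac12)\xi+1-m$ has negative discriminant.

Finally let $|Q|=2+q$ with $q>0$, and suppose that $Q$ is not wide. The
vertices outside $Q$ have total size $\xi-q$, and each gives at least
$(2-m)/z>1$. The set $I$ has size at least $q+s$, and its vertices have degree
at most $z+s$. So $I$ gives at least $(q+s)(2-z-s)/(z+s)$. This is at least $q$
provided that
\[
 \psi(s)=s(2-z-s)+2q(1-z-s)\ge0 .
\]
The function $\psi$ is concave, $\psi(0)>0$, and
\[
 \psi(1)\ge1-z(1+2\xi)\ge1-(2m+1)^2/8\ge0 .
\]
Thus $\phi(u)\ge\xi$. Equality forces $q=\xi$, $s=1$, $m=\sqrt2-\frac12$ and
$2z=1+2\xi$. Then $I$ is the required independent set. \qed

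\medskip
By Claim~\ref{cl:1} every term in~\eqref{eq:dis} is at least $-o(k)$, so almost
all terms are $o(k)$. Hence almost all vertices either have degree at most $2$
or are as in the equality case of the claim.

Suppose that the equality case occurs, and let $Z_0$ be the independent set it
provides. Its size is $a=\nu/2-\frac14$. Its vertices have degree at most
$\nu-a$ in $G$, and almost all other vertices have degree at most $a+1$. These
bounds add up to $(\nu-a)(2a+1)=T$. So almost all of them are attained, and the
sequence is nearly split with $\nu=\nu_1$.

Otherwise almost all vertices have degree at most $2$. As $2e(G)\ge2\nu$,
almost all have degree exactly $2$. Any $\ell$ neighbours of $x$ induce a
non-Hamiltonian graph. By Chv\'atal's theorem there are, for some
$1\le j<\ell/2$, at least $j$ vertices with at most $n-\ell+j$ neighbours in
$G$. This number is less than $1.92k$, so $j=o(k)$. But then it is less than
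$0.92k$, contrary to~\eqref{eq:delta}.

\subsection*{The case $\nu>\nu_1$}

Let $Z=V(G)\setminus N(x)$, $z=|Z|=\nu-N$, and $v=N-\nu/2-\frac14$. Since
$N\ge T/\nu$, we have $N>2$ and $v>\frac14$. Moreover
\[
 N=z+2v+\tfrac12,\qquad \delta(G)\ge z+v+\tfrac12,\qquad T=zN+N(z+1)+2v^2 .
\]
By~\eqref{eq:deg} all degrees in $H_x$, and hence the sizes of all its
components, are at least $v+\frac12>\frac34$. Define the \emph{surplus} of
$w\in N(x)$ to be $d(w)-z-1$. It is at most $2v-\frac12$. The surplus of a set
is the sum of the surpluses of its vertices. From $2e(G)\ge T$ we get
\begin{equation}\label{eq:E}
 \text{surplus of }N(x)\ \ge\ 2v^2+\sum_{w\in Z}\big(N-d(w)\big).
\end{equation}

Let $P=I\cup M\cup S$ be a large component of $H_x$. Then $v+\frac12\le s\le1$,
so $v\le\frac12$ and $|I|>s>2v-\frac12$. Therefore
\begin{equation}\label{eq:large}
 \text{surplus of }P\ \le\ (2-s)(2v-\tfrac12)-(1-s)|I|\ \le\ 2v-\tfrac12\ \le\ 2v^2 .
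\end{equation}
Equality throughout requires that $s=1$, $v=\frac12$, and almost all vertices
of $S$ have degree $N$. In that case $|I|=|P|-1$, and by the minimum degree
each vertex of $I$ is adjacent to almost all of $S\cup Z$.

If $H_x$ is connected, then equality holds in \eqref{eq:E}
and~\eqref{eq:large}. The sequence is then nearly split with $Z_0=I$. Also
$2e(G)=T$, which for odd $\ell$ gives $\nu\le\nu_2$. So assume from now on that
$H_x$ is disconnected. We derive a contradiction.

Let $y$ be a vertex of surplus $t>0$ in a component $P$ of $H_x$. Put
$\alpha=N-|P|\ge v+\frac12$ and $P_y=P\cap V(H_y)$, so that $|P_y|\ge1+t$. A
vertex of $P$ has almost all its neighbours in $P\cup Z$. So it is non-adjacent
to at most $\mu=|P|-v-\frac12$ vertices of this set. Consequently
\begin{equation}\label{eq:Py}
 d_{H_y}(w)\ge d(y)-\mu=1+t-v+\alpha\qquad\text{for all }w\in P_y .
\end{equation}

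\begin{claim}\label{cl:2}
If $P$ is small, then $P_y$ lies in one component $C$ of $H_y$, and $C$ is not
wide. Moreover $\mu\le z-\frac12$ and $\alpha\le1+v-t$.
\end{claim}

\noindent{\bf Proof}:\enskip
From $|P|\le2$ and $|P|\le N-v-\frac12$ we get $\mu\le\frac32-v$ and
$\mu\le z-\frac12$. So $2\mu<z+1<d(y)$, and any two vertices of $P_y$ have a
common neighbour in $H_y$.

If $C$ is wide, then the vertices of $P_y$ have more than $1$ non-neighbours in
$N(y)$. So $\mu>1$ and $z>\frac32$. As $\ell$ is odd, $z\le\nu/3$. Hence
$\nu>\frac92$, and $\delta(G)\ge2\nu/3$ by~\eqref{eq:delta}. Then
$\alpha\ge\delta(G)-z\ge\nu/3$ and $|P\cup Z|\le2\nu/3$. So each vertex of $P$
is adjacent to almost all of $P\cup Z$, a contradiction.

Since $|P_y|>1$, some vertex of $P_y$ lies outside the class $S$ of $C$. Its
degree in $H_y$ is at most $2$, and~\eqref{eq:Py} gives $\alpha\le1+v-t$. \qed

\begin{claim}\label{cl:3}
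All components of $H_x$ are small.
\end{claim}

\noindent{\bf Proof}:\enskip
Suppose that there is a large one. Then $v\le\frac12$ and $N>\frac52+v$, so
$\nu>\frac92$ and $N\le\nu/2+\frac34<2\nu/3$. Hence $\ell$ is even. By
Claim~\ref{cl:2} no vertex of a small component has positive surplus, since it
would have $\alpha>2$.

Suppose that there is just one large component $P=I\cup M\cup S$. Then equality
holds in~\eqref{eq:large}. Choose $y\in S$ of degree $N$, adjacent to almost
all of $I$. Both $I\cap N(y)$ and $N(y)\setminus I$ have size more than $1$.
Every vertex of the first set is adjacent to almost all of the second. So
$N(y)$ contains $C_{2k}$, a contradiction.

Suppose that there are at least two large components, and let
$P=I\cup M\cup S$ be any of them. Then $\alpha>2$. Let $y\in P$ have surplus
$t>0$. By~\eqref{eq:Py} the vertices of $P_y$ have degree more than $\frac52$
in $H_y$, so they lie in the classes $S$ of their components. As $|P_y|>1$, the
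graph $H_y$ has two components of size more than $\frac52$.

Now $y$ has at least $d(y)-|P|=\alpha+\frac12+t-2v>\frac32$ neighbours in $Z$.
A vertex of $I$ has at most $s-v-\frac12<\frac14$ non-neighbours in $Z$. If
$H_y$ contained a vertex of $I$, then one of its components would contain
$I\cap V(H_y)$ and all but $\frac14$ of $N(y)\cap Z$. Every other component
would have size at most $|M\cup S|+\frac14\le\frac32$, which is false. Hence
$y$ has $o(k)$ neighbours in $I$, and $t\le|M\cup S|-1\le1-s$.

Every vertex of $I$ has more than $\frac34$ neighbours in $S$. By double
counting, for each fixed $\varepsilon>0$ the vertices of surplus at least
$\varepsilon$ form a set of size at most $|M\cup S|-\frac34\le\frac12$. So the
surplus of $P$ is at most $(1-s)/2-(1-s)|I|\le0$. Thus no component has
positive surplus, contrary to~\eqref{eq:E}. \qed

\medskip
Now let $y$ be a vertex of $H_x$ whose degree in $G$ is largest. Let $t$ be its
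surplus and $P$ its component. Then \eqref{eq:E} reads
\begin{equation}\label{eq:D}
 D:=\sum_{w\in N(x)}\big(d(y)-d(w)\big)+\sum_{w\in Z}\big(N-d(w)\big)\le Nt-2v^2 .
\end{equation}
In particular $t>0$, and Claim~\ref{cl:2} applies. From
$v+\frac12\le\alpha\le1+v-t$ we get $t\le\frac12$ and $N\le3+v-t$. Hence
$2v^2\le(3+v)/2$, so $v\le1$ and $N\le4$. Using $2v^2\le Nt$ once more, we get
$v\le\sqrt{2t}\le t+\frac12$. By~\eqref{eq:deg},
\begin{equation}\label{eq:Hy}
 \text{every degree in $H_y$ is at least }1+t-v\ge\tfrac12 .
\end{equation}

Suppose that $C=I\cup M\cup S$ is large. Then $s\ge\frac12$ by~\eqref{eq:Hy}.
Some vertex of $P_y$ lies outside $S$, so its degree in $H_y$ is at most $2-s$.
Thus $d(y)-(2-s)\le\mu\le z-\frac12$. This says that $s\le\frac12-t$, a
contradiction. So $C$ is small. Put $\gamma=d(y)-|C|$.

Suppose that $\gamma=0$. Then almost all vertices of $N(x)$ have degree at most
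$d(y)\le2$. Also $z<1$, so $\nu=2z+2v+\frac12<\frac92$. Let $\xi=N-2$, and let
$\beta$ be the size of a smallest component of $H_x$. We have
$\beta\le1+\xi/2$ and $\beta\ge v+\frac12=\xi+\frac94-\nu/2>\xi$. The vertices
of this component have degree at most $z+\beta$. By~\eqref{eq:num},
\[
 2e(G)\le zN+2N-\beta(2-z-\beta)=2\nu+z\xi-\beta(2-z-\beta)<T,
\]
a contradiction.

So $\gamma>0$. Put $\rho=1+t-\gamma$. Then $\rho\le v$ by~\eqref{eq:Hy}, and
$\rho\le2-z$ because $|C|\le2$. The vertices of $H_y$ outside $C$ lie in $Z$,
and have degree at most $\nu-|C|=N-\rho$. The vertices of $P_y$ have degree at
most $|P|+z-\gamma\le d(y)-(2t-\rho)$. All terms of $D$ are non-negative, so
\[
 D\ge(1+t)(2t-\rho)+\gamma\max\{\rho,0\}\ge2t(1+t)-\max\{\rho,0\}^2 .
\]
Let $\theta=\max\{0,z+v-2\}$. Then $\rho\le v-\theta$ and
$N\le\frac52+v+\theta$, with equality in the latter if $\theta>0$. Since
$N\le3+v-t$ and $t\le\frac12$, we have $\theta+t\le\frac12<2v$. Therefore
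\[
 D+2v^2-Nt\ \ge\ 2t^2+v(v-t)-\tfrac12t+\theta(2v-\theta-t)
 \ \ge\ 2t^2+v(v-t)-\tfrac12t .
\]
Finally, $t\le2v-\frac12$ gives $v(v-t)\ge\frac1{16}-\frac14t^2$. So the right
side is at least $\frac74t^2-\frac12t+\frac1{16}>0$. This
contradicts~\eqref{eq:D}, and Theorem~\ref{th:main} is proved. \qed

\end{document}
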